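\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem*{katona}{Katona's theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A short proof of a Frankl--Kupavskii conjecture on intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Suppose that any three members of a family $\F\subset\PP(n)$ have a common element, and that any two have at least three. Frankl and Kupavskii conjectured that $|\F|\le 2^{n-2}$. Banerjee proved this by finding, for each $n$, the exact maximum of $|\F|$ and the only left-compressed family that attains it. We give a short proof of his theorem in full. In place of generating sets, we split $\F$ according to whether the last two coordinates agree. Uniqueness then follows in a few lines, because each extremal family is already maximal as a $3$-wise intersecting family.
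\end{abstract}

\section{Introduction}

Write $\PP(n)$ for the power set of $[n]=\{1,\dots,n\}$, and $[a,b]$ for $\{a,\dots,b\}$. A family $\F\subset\PP(n)$ is \emph{$r$-wise $k$-intersecting} if every $r$ of its members, distinct or not, share at least $k$ elements. We leave out $r$ when it is $2$, and $k$ when it is $1$. The \emph{weight} of $\F$ is $w(\F)=2^{-n}|\F|$.

Call $\F$ \emph{admissible} if it is $3$-wise intersecting and $3$-intersecting. Let $W(n)$ be the greatest weight of an admissible family in $\PP(n)$, and call the admissible families of this weight \emph{extremal}. Frankl and Kupavskii \cite{FK} showed that a $3$-wise intersecting, $32$-intersecting family has weight at most $\frac14$, and proposed that $32$ can be lowered to $3$.

\begin{conj}\label{conj:FK}
For every $n$ we have $W(n)\le\frac14$.
\end{conj}

We need three standard facts. First, adding supersets of members preserves admissibility, so every extremal family is an up-set. Second, left-compressions preserve both size and the $r$-wise $k$-intersecting property (see \cite{Frankl}), so some extremal family is \emph{left-compressed}. This means that $(A\setminus\{j\})\cup\{i\}\in\F$ whenever $A\in\F$, $j\in A$, $i\notin A$ and $i<j$. Third, if $\F\subset\PP(n)$ is admissible then so is
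\[
\F\times\{0,1\}^k=\{A\subset[n+k]:A\cap[n]\in\F\},
\]
which has the same weight. In particular $W$ is non-decreasing.

The only other result we use is the following, from \cite{Katona}.

\begin{katona}
Let $N\ge t\ge2$ with $N+t$ even. Then $\{A\subset[N]:|A|\ge\frac{N+t}{2}\}$ is the unique largest $t$-intersecting family in $\PP(N)$. The largest size of a $t$-intersecting family in $\PP(N+1)$ is twice the size of this family.
\end{katona}

For $t=3$ and $N\le7$ these families are also $3$-wise intersecting. Hence $W(3)=W(4)=\frac18$ and $W(5)=W(6)=\frac3{16}$, and the only extremal family in $\PP(7)$ consists of the sets of size at least $5$.

For odd $m\ge7$, let
\[
\F_m=\Big\{A\subset[m]:1\in A,\ |A|\ge\tfrac{m+3}{2}\Big\}\cup\Big\{A\subset[m]:1\notin A,\ |A|\ge m-2\Big\}.
\]
Thus $\F_7$ is the family just mentioned. Put $m=2k+1$. Of the $2k$ elements of $[2,m]$, a member of $\F_m$ may omit up to $k-1$ if it contains $1$, and up to one if it does not. So two members share at least three elements if both contain $1$, and at least $k\ge3$ otherwise. Three members that do not all contain $1$ omit at most $2k-1$ elements of $[2,m]$ between them. Hence $\F_m$ is admissible. Counting its members gives
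\begin{equation}\label{eq:weight}
w(\F_{2k+1})=\frac{1-d_k}{4},\qquad\text{where}\quad d_k=4^{-k}\left(\binom{2k}{k}-4k-2\right).
\end{equation}

Our aim is a short proof of the following theorem of Banerjee \cite{Banerjee}.

\begin{theorem}\label{thm:main}
Let $n\ge7$, and set
\[
m=\begin{cases}
7&\text{if } n\le72,\\
n&\text{if $n\ge73$ is odd},\\
n-1&\text{if $n\ge74$ is even}.
\end{cases}
\]
Then $W(n)=w(\F_m)$, and $\F_m\times\{0,1\}^{n-m}$ is the only left-compressed extremal family in $\PP(n)$.
\end{theorem}

We shall see that $d_k>0$ for all $k\ge3$, so Conjecture \ref{conj:FK} follows.

The proof in \cite{Banerjee} uses generating sets, in the manner of Ahlswede and Khachatrian \cite{AK}. It expresses the weight in terms of the minimal members of $\F$, classifies the pairs and triples of these that prevent the deletion of the element $n$, and then shortens some minimal members and discards others. Uniqueness takes a further analysis of minimal members, with separate arguments for $n=8$, for $9\le n\le72$ and for even $n\ge74$.

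We keep Banerjee's outline, which is to pass from $n$ to $n-1$ unless almost all members contain $1$, and his estimate for that exceptional case (Lemma \ref{lem:almost}). The rest is replaced by two observations. The first is that the two families produced by his shortening procedure can be obtained directly, by the familiar operation of substituting one Boolean variable, or its negation, for another. Their intersection properties can then be read off, and neither generating sets nor a classification of obstructions is needed. The second is that no set can be added to $\F_m$ without losing the $3$-wise intersecting property. This fact, which \cite{Banerjee} uses only for $m=7$, gives uniqueness for all $n$ at once.

\section{Computing $W(n)$}\label{sec:value}

Let $n\ge8$, and let $\F\subset\PP(n)$ be an admissible, left-compressed up-set. We split $\F$ into two families in $\PP(n-1)$. Lemmas \ref{lem:minus} and \ref{lem:plus} show that both are admissible if $[2,n-2]\in\F$, and Lemma \ref{lem:almost} bounds $w(\F)$ if $[2,n-2]\notin\F$.

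A set $A\subset[n-1]$ has two extensions to $[n]$, namely $A$ and $A\cup\{n\}$. Name them $A^+$ and $A^-$, according to the rule
\[
n\in A^+\iff n-1\in A,\qquad\qquad n\in A^-\iff n-1\notin A.
\]
Define
\[
\F^+=\{A\subset[n-1]:A^+\in\F\},\qquad \F^-=\{A\subset[n-1]:A^-\in\F\}.
\]
In terms of the indicator function of $\F$, these are the substitutions $x_n=x_{n-1}$ and $x_n=1-x_{n-1}$. Clearly $|\F|=|\F^+|+|\F^-|$, so
\begin{equation}\label{eq:average}
w(\F)=\tfrac12\big(w(\F^+)+w(\F^-)\big).
\end{equation}

\begin{lemma}\label{lem:minus}
The intersection of two members of $\F^-$ is also the intersection of two members of $\F$. Moreover, $\F^-$ is admissible and left-compressed.
\end{lemma}

\begin{proof}
Let $A,B\in\F^-$. If $n-1\in A\cup B$, then $A\cap B=A^-\cap B^-$. If not, then $A\cup\{n\}$ and $B\cup\{n\}$ lie in $\F$. So does $B\cup\{n-1\}$, by compression, and its intersection with $A\cup\{n\}$ is $A\cap B$. This proves the first claim. It follows that $|A\cap B|\ge3$, and that $A\cap B\cap C=A\cap B\cap C^-$ is non-empty for every $C\in\F^-$.

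Finally, let $A'$ be obtained from $A\in\F^-$ by replacing an element $j$ with some $i<j$ outside $A$. Then $(A')^-$ contains $(A^-\setminus\{j\})\cup\{i\}$, which lies in $\F$. As $\F$ is an up-set, $A'\in\F^-$.
\end{proof}

\begin{lemma}\label{lem:plus}
If $[2,n-2]\in\F$, then $\F^+$ is admissible.
\end{lemma}

\begin{proof}
The map $A\mapsto A^+$ commutes with intersections and fixes the empty set, so $\F^+$ is $3$-wise intersecting. Now let $A,B\in\F^+$. If $n-1\notin A\cap B$, then $A\cap B=A^+\cap B^+$ has at least three elements. Suppose that $n-1\in A\cap B$. Compressing $[2,n-2]$ shows that $[n-2]\setminus\{x\}\in\F$ for every $x\in[n-2]$, and $A^+\cap B^+$ must meet each of these sets. So $A\cap B$ contains two elements of $[n-2]$ as well as $n-1$.
\end{proof}

\begin{lemma}\label{lem:almost}
Suppose that $[2,n-2]\notin\F$. If $n$ is odd, then $\F=\F_n$ or $w(\F)<w(\F_n)$. If $n$ is even, then $w(\F)<w(\F_{n-1})$.
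\end{lemma}

\begin{proof}
A subset of $[2,n]$ of size at most $n-3$ can be enlarged and then compressed to $[2,n-2]$, so it is not in $\F$. Thus the members of $\F$ that avoid $1$ are among the $n$ subsets of $[2,n]$ of size at least $n-2$. The remaining members, with $1$ deleted, form a $2$-intersecting family on the $n-1$ points of $[2,n]$, and we apply Katona's theorem to this family. For odd $n$ we get $|\F|\le|\F_n|$, with equality only if $\F=\F_n$. For even $n$ we get
\[
|\F|\le 2\big(|\F_{n-1}|-(n-1)\big)+n<2|\F_{n-1}|.\qedhere
\]
\end{proof}

Now let $\F$ be a left-compressed extremal family in $\PP(n)$, where $n\ge8$. We claim that one of the following holds:
\begin{enumerate}
\item[(a)] $n$ is odd and $\F=\F_n$;
\item[(b)] $W(n)=W(n-1)$, and $\F^-$ is a left-compressed extremal family in $\PP(n-1)$.
\end{enumerate}
If $[2,n-2]\notin\F$, then Lemma \ref{lem:almost} gives (a), since $W(n)\ge w(\F_m)$ for all odd $m\in[7,n]$. Otherwise, by Lemmas \ref{lem:minus} and \ref{lem:plus}, both $\F^+$ and $\F^-$ have weight at most $W(n-1)$. By \eqref{eq:average} their average weight is $W(n)\ge W(n-1)$, so (b) holds.

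Since $W(7)=w(\F_7)$, induction on $n$ now gives
\begin{equation}\label{eq:max}
W(n)=\max\{w(\F_m): 7\le m\le n,\ m\text{ odd}\}.
\end{equation}
The value of $W(n)$ in Theorem \ref{thm:main} follows from this and a calculation.

\begin{lemma}\label{lem:numbers}
The maximum in \eqref{eq:max} is less than $\frac14$, and it is attained only at the value of $m$ given in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Let $C_k=\frac1{k+1}\binom{2k}{k}$ be the $k$th Catalan number. From \eqref{eq:weight},
\[
4^{k+1}(d_k-d_{k+1})=2(C_k-6k-1).
\]
We have $C_3=5$, $C_4=14$, $C_5=42$ and $C_{k+1}\ge2C_k$, so the right-hand side is negative for $k=3,4$ and positive for $k\ge5$. Thus $d_3<d_4<d_5>d_6>d_7>\cdots$. As $d_k\to0$ and $d_3=\frac3{32}$, all these numbers are positive. Direct evaluation gives
\[
d_{35}=0.09502\ldots\ >\ d_3=0.09375\ >\ d_{36}=0.09370\ldots.
\]
Hence the least of $d_3,\dots,d_k$ occurs only at $d_3$ when $k\le35$, and only at $d_k$ when $k\ge36$. The value $k=36$ corresponds to $m=73$.
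\end{proof}

\section{Uniqueness of the left-compressed extremal family}

\begin{lemma}\label{lem:maximal}
Let $m\ge7$ be odd. If $X\subset[m]$ meets $A\cap B$ for all $A,B\in\F_m$, then $X\in\F_m$.
\end{lemma}

\begin{proof}
Let $m=2k+1$ and suppose that $X\notin\F_m$. If $1\notin X$, then $|X|\le2k-2$, and we split $X$ into two parts of size at most $k-1$. If $1\in X$, then $|X|\le k+1$, and we split $X$ into a part of size at most $2$ that contains $1$ and a part of size at most $k-1$. In both cases the complements in $[m]$ of the two parts belong to $\F_m$, and their intersection is disjoint from $X$.
\end{proof}

We show by induction on $n\ge7$ that every left-compressed extremal family $\F\subset\PP(n)$ equals $\F_m\times\{0,1\}^{n-m}$ for some odd $m\in[7,n]$. This holds for $n=7$ by Katona's theorem, and there is nothing to prove in case (a) of Section \ref{sec:value}.

In case (b), the inductive hypothesis gives $\F^-=\F_m\times\{0,1\}^{n-1-m}$ for some odd $m\in[7,n-1]$. Let $X\in\F$ and $A,B\in\F_m\subset\F^-$. By Lemma \ref{lem:minus}, $A\cap B$ is the intersection of two members of $\F$, so it meets $X$. Lemma \ref{lem:maximal} now shows that $X\cap[m]\in\F_m$. Therefore $\F\subset\F_m\times\{0,1\}^{n-m}$, and equality holds because $\F$ is extremal. This completes the induction.

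Since $w(\F_m)=w(\F)=W(n)$, Lemma \ref{lem:numbers} determines $m$, and Theorem \ref{thm:main} is proved.\qed

\section{Concluding remarks and open problems}

The same splitting gives the bound $\frac5{16}$ of Brace and Daykin \cite{BD} for families that are $3$-wise intersecting and $2$-intersecting. The bound is clear for $n\le3$, so let $n\ge4$ and let $\F$ be a left-compressed up-set with both properties. If $[n-2]\in\F$, then any two members share an element of $[n-2]$. The arguments of Lemmas \ref{lem:minus} and \ref{lem:plus} then show that $\F^-$ and $\F^+$ inherit both properties, and induction applies. If $[n-2]\notin\F$, then every member has size at least $n-1$, so $w(\F)\le(n+1)2^{-n}\le\frac5{16}$.

Frankl and Kupavskii \cite{FK} call two monotone properties \emph{incompatible} if the greatest weight of a family with both is asymptotically the product of the greatest weights for each property alone. By the Harris--Kleitman inequality it is never smaller than this product. They made the following more general conjecture.

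\begin{conj}\label{conj:general}
Fix $s\ge1$. If $t$ is large enough in terms of $s$, then being $3$-wise $s$-intersecting is incompatible with being $t$-intersecting.
\end{conj}

Theorem \ref{thm:main} gives this for $s=1$ and all $t\ge3$. To our knowledge it is open for $s\ge2$. Half of our argument extends to that setting: by the proof of Lemma \ref{lem:minus}, $\F^-$ inherits both properties from a left-compressed $\F$, whatever the values of $s$ and $t$. The difficulty lies with $\F^+$, which loses one of them exactly when $n-1$ and $n$ both lie in a pairwise intersection of size $t$ or in a triple intersection of size $s$. For $s\ge2$ the second possibility can occur, and one would need a substitute for Lemma \ref{lem:almost} that covers such families.

\end{document}
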